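\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BR}{{\mathbb{R}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CD}{{\mathcal D}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CX}{{\mathcal X}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\baselineskip=14pt

\title[Noether-Lefschetz theory and the discriminant]{Noether-Lefschetz theory and the discriminant\\ for Debarre-Voisin fourfolds}
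\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Oberdieck's formula for the Noether-Lefschetz numbers of a generic pencil of Debarre-Voisin fourfolds. A theta series yields one linear relation, with positive coefficients, among the first seven of these numbers. The $640$ singular members of the pencil exhaust this relation, and this determines the whole series. The proof needs neither Gromov-Witten theory nor the geometry of any degenerate Debarre-Voisin variety.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
\subsection{Noether-Lefschetz numbers}
In a $1$-parameter family of K3 surfaces or holomorphic-symplectic varieties, the Noether-Lefschetz numbers count the fibers which acquire an extra Hodge class of given discriminant. By a theorem of Borcherds they are the coefficients of a modular form, so finitely many of them determine the rest. This was used for K3 surfaces by Maulik and Pandharipande \cite{MP}, and for cubic fourfolds by Li and Zhang \cite{LZ}.

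For Debarre-Voisin fourfolds the relevant space of modular forms has dimension $6$. Only two numbers are easily accessible: the degree of the Hodge bundle and the number of singular fibers. We show that these two suffice, because the other numbers cannot be negative.

\subsection{Debarre-Voisin fourfolds}
Let $V_{10}$ be a complex vector space of dimension $10$. For a general trivector $\sigma \in \wedge^3 V_{10}^{\vee}$ the variety
\[ X_{\sigma} = \{ V_6 \in \Gr(6,V_{10}) \ | \ \sigma|_{V_6} = 0 \} \]
is a holomorphic-symplectic fourfold \cite{DV}. A generic line in $\p(\wedge^3 V_{10}^{\vee})$ gives a pencil $\pi : \CX \to \p^1$ of such fourfolds. It has a Noether-Lefschetz number $\NL(D)$ for each integer $D \geq 0$ which is a square modulo $11$, see Section~\ref{subsec:NL}. We set
\[ \varphi(q) = \sum_{D} \NL(D) q^{D/11}. \]

Let $q = e^{2\pi i \tau}$ and $\chi = \left( \frac{\cdot}{11} \right)$. The series
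\begin{gather*}
E_1 = 1 + 2 \sum_{n \geq 1} q^n \sum_{d|n} \chi(d), \qquad
\Delta_{11} = \eta(\tau)^2 \eta(11\tau)^2, \\
E_3 = \sum_{n \geq 1} q^n \sum_{d|n} d^2 \chi(n/d)
\end{gather*}
are modular forms for $\Gamma_0(11)$ of weight $k=1,2,3$ and character $\chi^k$. Following \cite{Ob}, put
\begin{small}
\begin{align*}
\varphi_0 ={}& -5 E_1^{11} + 430 E_1^8 E_3 + \tfrac{5199920}{9} \Delta_{11}^3 E_1^5 - \tfrac{35407490}{27} \Delta_{11}^4 E_1^3 \\
& + \tfrac{49194440}{9} \Delta_{11}^2 E_1^4 E_3 + 248350 E_1^5 E_3^2 - \tfrac{596661440}{27} \Delta_{11}^3 E_1^2 E_3 \\
& - \tfrac{306631760}{9} \Delta_{11} E_1^3 E_3^2 + \tfrac{51243500}{3} \Delta_{11}^4 E_3
 + \tfrac{1331452540}{27} \Delta_{11}^2 E_1 E_3^2 + \tfrac{349019440}{9} E_1^2 E_3^3, \\[4pt]
\varphi_1 ={}& -5 E_1^{11} + 110 E_1^8 E_3 + \tfrac{722740}{3993} \Delta_{11}^3 E_1^5 - \tfrac{1805750}{3993} \Delta_{11}^4 E_1^3 \\
& - \tfrac{12660620}{11979} \Delta_{11}^2 E_1^4 E_3 - 990 E_1^5 E_3^2 + \tfrac{118940}{363} \Delta_{11}^5 E_1
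 + \tfrac{5609180}{3993} \Delta_{11}^3 E_1^2 E_3 \\
& + \tfrac{29208460}{11979} \Delta_{11} E_1^3 E_3^2 + \tfrac{3500}{33} \Delta_{11}^4 E_3 + \tfrac{2610980}{1089} E_1^2 E_3^3.
\end{align*}
\end{small}

\begin{thm}[{Oberdieck \cite[Thm.~2]{Ob}}] \label{thm:main}
For a generic pencil of Debarre-Voisin fourfolds,
\begin{align*}
\varphi(q^{11}) = \varphi_0(q^{11}) + \varphi_1(q)
= {}& -10 + 640 q^{11} + 990 q^{12} + 5500 q^{14} + 11440 q^{15} \\
& + 21450 q^{16} + 198770 q^{20} + 510840 q^{22} + \ldots
\end{align*}
\end{thm}

We also recover the application to Hassett-Looijenga-Shah (HLS) divisors. The terms are recalled in Section~\ref{subsec:HLS}.

\begin{cor}[\cite{DHOV, Ob}] \label{cor:HLS}
The Noether-Lefschetz divisor $\CC_{2e}$ is HLS for $e = 1,3,4,5,9$, and is not HLS for $e=15$.
\end{cor}

\subsection{Strategy}
The proof rests on two statements. The first is a formal consequence of modularity.

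\begin{prop} \label{prop:relation}
We have
\begin{multline*}
64\, \NL(0) + 52\, \NL(1) + 34\, \NL(3) + 32\, \NL(4) \\ + 20\, \NL(5) + 2\, \NL(9) + \NL(11) = 0.
\end{multline*}
\end{prop}

The second comes from Picard-Lefschetz theory for hyperplane sections of $\Gr(3,V_{10})$.

\begin{prop} \label{prop:bounds}
We have $\NL(0) \geq -10$, $\NL(11) \geq 640$, and $\NL(D) \geq 0$ for all $D>0$.
\end{prop}

Since $64 \cdot 10 = 640$, the two propositions together force
\begin{equation} \label{gap}
\begin{gathered}
\NL(0) = -10, \qquad \NL(11) = 640, \\
\NL(1) = \NL(3) = \NL(4) = \NL(5) = \NL(9) = 0.
\end{gathered}
\end{equation}
By the valence formula these values determine $\varphi$.

\subsection{Earlier work}
In \cite{Ob} the vanishing in \eqref{gap} is derived from the Gromov-Witten/Noether-Lefschetz relation. That proof uses the mirror theorem for GIT quotients, the reduced invariants of $K3^{[2]}$, cases of the multiple cover conjecture, Song's description of the singular fourfolds, and a computed basis of vector-valued modular forms. According to \cite[Rmk.~1]{Ob}, Tschanz found the theorem independently from the results of Debarre, Han, O'Grady and Voisin \cite{DHOV}, who treat $e=1,3,5,9$ by four separate degenerations. None of these inputs is used here. Song \cite{Song} has since shown that no $\CC_{2e}$ with $e \geq 12$ is HLS.

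Relations like Proposition~\ref{prop:relation} are well known. They go back to Borcherds, Katzarkov, Pantev and Shepherd-Barron \cite{BKPS} and to \cite{Bor}, and Laza and O'Grady \cite{LO} use them to compare GIT and Baily-Borel compactifications. Our version is the analogue of the formula of Barros, He and Kiefer for K3 surfaces \cite[Thm.~1.3]{BHK}. The double cover in Section~\ref{subsec:NL} is taken from \cite{MP, Ob}. The values $-10$ and $640$, the passage to scalar forms, and the remark that the gap determines the series all appear in \cite{Ob}. What we add is that a single relation, combined with positivity, produces the gap.

\section{Noether-Lefschetz theory}
\subsection{The hyperplane section} \label{subsec:facts}
The Grassmannian $G = \Gr(3,V_{10})$ has dimension $21$ and canonical bundle $\CO(-10)$. Let $\Omega$ be a generator of $H^0(G,K_G(10))$. A trivector $\sigma$ cuts out a hyperplane section $Y_{\sigma} \subset G$. We use three facts, all found in the paper which introduced the fourfolds.

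\begin{enumerate}
\item[(F1)] For general $\sigma$ the fourfold $X_\sigma$ is of $K3^{[2]}$-type, and its Pl\"ucker class $H$ has Beauville-Bogomolov square $22$ and divisibility $2$. The incidence correspondence induces an isomorphism of rational Hodge structures, up to Tate twist,
\[ H^{20}(Y_\sigma,\BQ)_{\mathrm{van}} \xrightarrow{\ \cong\ } H^{\perp} \subset H^2(X_\sigma,\BQ). \]
See \cite[Thms.~1.1 and 1.2]{DV}.
\item[(F2)] If $Y_\sigma$ is smooth, then $\Res(\Omega/\sigma^{10})$ spans the line $H^{11,9}(Y_\sigma)$. Modulo this line, the classes $\Res(\alpha \Omega/\sigma^{11})$ for $\alpha \in \wedge^3 V_{10}^\vee$ span $H^{10,10}(Y_\sigma)_{\mathrm{van}}$. This is Griffiths' residue calculus, see \cite[Proof of Thm.~2.2]{DV}. The second statement is needed only for Corollary~\ref{cor:HLS}.
\item[(F3)] The discriminant, that is the set of $[\sigma]$ with $Y_\sigma$ singular, is an irreducible hypersurface of degree $640$. This is due to Lascoux \cite{Las}, see \cite[Proof of Prop.~3.1]{DV}.
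\end{enumerate}

Write the pencil as $\sigma_t = \sigma_0 - t \sigma_{\infty}$, with varieties $X_t$ and $Y_t$. For Theorem~\ref{thm:main} we only require that $(Y_t)$ is a Lefschetz pencil and that (F1) holds for general $t$. By (F3) the set $\Sigma \subset \p^1$ over which $Y_t$ has a node consists of $640$ points.

\subsection{Noether-Lefschetz numbers} \label{subsec:NL}
By (F1) the lattice $H^\perp \subset H^2(X_t,\BZ)$ is isomorphic to
\[ M = U^{\oplus 2} \oplus E_8(-1)^{\oplus 2} \oplus K(-1), \qquad K = \begin{pmatrix} 2 & 1 \\ 1 & 6 \end{pmatrix}, \]
which has signature $(2,20)$. We identify $M^\vee/M$ with $\BZ/11\BZ$ so that a vector $v$ of class $\gamma$ satisfies $\frac12 v \cdot v \equiv -\gamma^2/11$ modulo $\BZ$. Let $\CD$ be a component of
\[ \{ [x] \in \p(M \otimes \BC) \ | \ x \cdot x = 0,\ x \cdot \bar{x} > 0 \}, \]
and let $\Gamma \subset O(M)$ be the subgroup which preserves $\CD$ and acts trivially on $M^\vee/M$. The periods of the $X_t$ lie in $\CF = \CD/\Gamma$.

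Through (F1) the variation of Hodge structure $H^\perp$ extends to $\p^1 \setminus \Sigma$. By the Picard-Lefschetz formula \cite[Sec.~3.2]{Voisin} its monodromy at a point of $\Sigma$ is a reflection. Let
\[ \epsilon : C \to \p^1 \]
be the double cover branched along $\Sigma$. On $C$ the local monodromy is trivial, so by Griffiths' extension theorem \cite[Thm.~9.5]{Gri} the local period maps extend holomorphically, with values in $\CD$. We obtain a morphism $\iota : C \to [\CD/\Gamma]$. Let $\CK = \iota^{\ast} \CO(-1)$ be the Hodge line bundle on $C$.

For $D>0$ and $\gamma^2 \equiv D$ modulo $11$, the Heegner divisor $y_D$ is the descent of $\sum_{v \in R_D} v^{\perp}$, where
\[ R_D = \left\{ v \in M^\vee \ \middle| \ [v] = \gamma,\ \tfrac12 v \cdot v = -D/11 \right\}. \]
It does not depend on the sign of $\gamma$. As in \cite[Sec.~3]{Ob}, the Noether-Lefschetz numbers are
\[ \NL(0) = -\tfrac12 \deg \CK, \qquad \NL(D) = \tfrac12 \deg \iota^{\ast} y_D \quad (D>0). \]

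\subsection{Modularity}
For $\gamma \in \BZ/11\BZ$ let
\[ \Phi_\gamma(\tau) = \sum_{D \equiv \gamma^2 \ (11)} \NL(D) q^{D/11}. \]
By the theorem of Borcherds and McGraw \cite[Thm.~4.5]{Bor}, \cite{McG}, as formulated in \cite[Sec.~4]{MP}, the vector $(\Phi_\gamma)$ is a modular form of weight $11$ for the dual Weil representation of $M$. Explicitly, the $\Phi_\gamma$ are holomorphic on the upper half plane and, with $\zeta = e^{2\pi i/11}$,
\begin{equation} \label{S}
\Phi_\gamma(-1/\tau) = - \frac{(\tau/i)^{11}}{\sqrt{11}} \sum_{\beta \in \BZ/11\BZ} \zeta^{-2\beta\gamma}\, \Phi_\beta(\tau).
\end{equation}

\section{The linear relation}
\subsection{A theta series}
Realize $E_8$ as the set of $x \in \BZ^8 \cup (\BZ+\frac12)^8$ with even coordinate sum. The vectors
\[ (1,-1,0,0,0,0,0,0), \qquad (2,1,-1,0,0,0,0,0) \]
span a copy of $K$, which is primitive because $\det K = 11$ is squarefree. Its orthogonal complement $N$ has rank $6$. The discriminant form of $N$ is that of $K(-1)$, hence that of $M$. For $\gamma \in N^\vee/N = \BZ/11\BZ$ let
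\[ \theta_\gamma(\tau) = \sum_{w \in N^\vee,\, [w] = \gamma} q^{w \cdot w/2}. \]
The exponents lie in $-\gamma^2/11 + \BZ$, and Poisson summation gives
\begin{equation} \label{Stheta}
\theta_\gamma(-1/\tau) = \frac{(\tau/i)^{3}}{\sqrt{11}} \sum_{\beta \in \BZ/11\BZ} \zeta^{2\beta\gamma}\, \theta_\beta(\tau).
\end{equation}

\begin{lemma} \label{lemma:theta}
We have
\[ \sum_\gamma \theta_\gamma(11\tau) = 1 + 2q^2 + 20 q^6 + 32 q^7 + 34 q^8 + 52 q^{10} + 40 q^{11} + O(q^{12}). \]
\end{lemma}
\begin{proof}
Since $E_8$ is unimodular, $N^\vee$ is its orthogonal projection to $N \otimes \BQ$. The projection of $x$ is $(\frac{k}{11}, \frac{k}{11}, \frac{3k}{11}, u)$, where $k = x_1+x_2+3x_3$ and $u = (x_4, \ldots, x_8)$. The pairs $(k,u)$ which occur are the elements of $\BZ^6$ with even sum and the elements of $(\BZ+\frac12)^6$ with odd sum. Such a pair contributes $q^n$ with $n = \frac12(k^2 + 11 |u|^2)$. Those with $n \leq 11$ are the following:
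\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccccc}
n & 0 & 2 & 6 & 7 & 8 & 8 & 10 & 10 & 11 \\ \hline
|k| & 0 & 2 & 1 & \frac12 & \frac32 & 4 & \frac52 & 3 & 0 \\
|u|^2 & 0 & 0 & 1 & \frac54 & \frac54 & 0 & \frac54 & 1 & 2 \\ \hline
\text{number} & 1 & 2 & 20 & 32 & 32 & 2 & 32 & 20 & 40
\end{array}
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:relation}}
The series $F = \sum_\gamma \Phi_\gamma \theta_\gamma$ has only non-negative integral exponents. By \eqref{S} and \eqref{Stheta} it satisfies $F(-1/\tau) = \tau^{14} F(\tau)$. So $F$ is a modular form of weight $14$ for $\SL_2(\BZ)$. The space of these forms is spanned by the Eisenstein series $1 - 24 q - \ldots$, hence
\[ F = \NL(0) \left( 1 - 24 q + O(q^2) \right). \]
On the other hand, by Lemma~\ref{lemma:theta} the coefficient of $q$ in $F$ is
\[ \NL(11) + 2 \NL(9) + 20 \NL(5) + 32 \NL(4) + 34 \NL(3) + 52 \NL(1) + 40 \NL(0). \]
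Comparing the two gives the relation. \qed

\section{The inequalities}
\subsection{Positivity}
Near a point $c \in C$ we trivialize the local system and view a local generator $\kappa$ of $\CK$ as a holomorphic function with values in $M \otimes \BC$.

\begin{lemma} \label{lemma:positive}
For $D>0$ we have
\[ \NL(D) = \frac12 \sum_{c \in C} \sum_{v \in R_D} \ord_c (\kappa \cdot v), \]
a finite sum of non-negative terms.
\end{lemma}
\begin{proof}
This is the definition, provided that no $\kappa \cdot v$ vanishes identically. The rational vectors orthogonal to all periods on the universal cover of $\p^1 \setminus \Sigma$ form a proper monodromy invariant subspace of $M \otimes \BQ$. It is zero, because the monodromy of a Lefschetz pencil acts irreducibly on the vanishing cohomology \cite[Thm.~3.27]{Voisin}.
\end{proof}

\subsection{The nodes}
Fix a point of $\Sigma$, which we may take to be $t=0$. Let $s = \sqrt{t}$ be the coordinate on $C$ above it. The local monodromy $T$ is an isometry of $\Lambda = H^2(X_t,\BZ)$ which fixes $H$ and acts as a reflection. Let $v \in M$ be a primitive vector with $Tv = -v$.

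\begin{lemma} \label{lemma:root}
We have $\kappa(0) \cdot v = 0$ and $v \cdot v = -2$.
\end{lemma}
\begin{proof}
The eigenspaces of $T$ are orthogonal, so $v \cdot v \neq 0$. From $[\kappa(-s)] = T [\kappa(s)]$ we see that $\kappa(0)$ is an eigenvector of $T$. It is isotropic, so it is not a multiple of $v$, and therefore it is orthogonal to $v$. Its real and imaginary parts span a positive plane, hence $v \cdot v < 0$.

Choose $a \in \Lambda^\vee$ with $a \cdot v = 1$. The action of $T$ on $\Lambda^\vee/\Lambda = \BZ/2\BZ$ is trivial, so
\[ a - Ta = \frac{2v}{v \cdot v} \in \Lambda. \]
As $v$ is primitive and $\Lambda$ is even, we get $v \cdot v = -2$.
\end{proof}

Using (F1) we regard $\omega = \Res(\Omega/\sigma_t^{10})$ as a function of $s \neq 0$ with values in $M \otimes \BC$.

\begin{lemma} \label{lemma:period}
The function $\omega \cdot v$ extends holomorphically to $s=0$, with a simple zero.
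\end{lemma}
\begin{proof}
The node is not a base point of the pencil. By the Morse lemma there are coordinates $z_1, \ldots, z_{21}$ on $G$, centered at the node, in which
\[ \sigma_0/\sigma_\infty = f(z) := z_1^2 + \ldots + z_{21}^2, \qquad \Omega/\sigma_\infty^{10} = g(z)\, dz, \quad g(0) \neq 0. \]
The vanishing cycle is $\delta = s \cdot S^{20}$, where $S^{20} \subset \BR^{21}$ is the unit sphere. Integration over $\delta$ and pairing with $v$ are non-zero functionals on $M \otimes \BC$ on which $T$ acts by $-1$. They are therefore proportional.

Up to the factor $2\pi i$, the period $\int_\delta \omega$ is the integral of $g\, dz/(f-t)^{10}$ over a tube around $\delta$. The tube can be kept fixed when $t$ varies slightly. Hence, for a suitable orientation,
\[
\int_\delta \omega
= \frac{1}{9!} \frac{d^9}{dt^9} \int_\delta \Res \frac{g\, dz}{f-t}
= \frac{1}{9!} \frac{d^9}{dt^9} \left( \frac{s^{19}}{2} \int_{S^{20}} g(su)\, du \right),
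\]
where $du$ is the volume form of the sphere. The last integral is an even holomorphic function of $s$ and is non-zero at $s=0$. So the bracket equals $t^{19/2}(a_0 + a_1 t + \ldots)$ with $a_0 \neq 0$. Its ninth derivative is $t^{1/2}(b_0 + b_1 t + \ldots)$ with $b_0 \neq 0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:bounds}}
Lemma~\ref{lemma:positive} gives $\NL(D) \geq 0$ for $D>0$. By Lemma~\ref{lemma:root}, at each of the $640$ ramification points both $v$ and $-v$ lie in $R_{11}$ and contribute to the sum. Hence $\NL(11) \geq 640$.

The class $\Res(\Omega/\sigma^{10})$ is homogeneous of degree $-10$ in $\sigma$. By (F2) it defines a nowhere vanishing holomorphic section of $\CK \otimes \epsilon^{\ast} \CO(-10)$ away from the ramification points. Near such a point we have
\[ \omega = \frac{\omega \cdot v}{\kappa \cdot v}\, \kappa. \]
The numerator has a simple zero by Lemma~\ref{lemma:period}, and the denominator vanishes by Lemma~\ref{lemma:root}. So the section is meromorphic on $C$ and has no zeros. This shows $\deg \CK \leq 20$, that is $\NL(0) \geq -10$. \qed

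\section{Results}
\subsection{The generating series}
Propositions~\ref{prop:relation} and~\ref{prop:bounds} prove \eqref{gap}. It remains to identify the series with the stated polynomials. On forms of weight $k$ define the Fricke involution by
\[ (Wh)(\tau) = \left( \sqrt{11}\, \tau / i \right)^{-k} h\left( -\frac{1}{11\tau} \right). \]
We need two properties of the explicit forms $\varphi_0, \varphi_1$, which are checked in Appendix~\ref{appendix}:
\begin{equation} \label{explicit}
\varphi_1 = -5 + 320 q^{11} + O(q^{12}), \qquad W \varphi_0 = -11^5 \varphi_1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let
\[ \psi_0(\tau) = \frac12 \Phi_0(\tau), \qquad \psi_1(\tau) = \frac12 \sum_{\gamma} \Phi_\gamma(11\tau). \]
A non-zero square modulo $11$ has two square roots, so as series in $q$ we have $\varphi(q^{11}) = \psi_0(q^{11}) + \psi_1(q)$. Both $\psi_0$ and $\psi_1$ are modular forms of weight $11$ and character $\chi$ for $\Gamma_0(11)$, see \cite[Sec.~3]{BB}. Equation \eqref{S} for $\gamma = 0$ reads $W\psi_0 = -11^5 \psi_1$.

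By \eqref{gap} we have $\psi_1 = -5 + 320 q^{11} + O(q^{12})$, so $\psi_1 - \varphi_1 = O(q^{12})$. The group $\Gamma_0(11)$ has index $12$ in $\SL_2(\BZ)$. By the valence formula a non-zero form of weight $k$ therefore vanishes at $\infty$ to order at most $k$. Hence $\psi_1 = \varphi_1$. Applying $W$ gives $\psi_0 = \varphi_0$. The coefficients displayed in the theorem are obtained by multiplying out.
\end{proof}

\subsection{HLS divisors} \label{subsec:HLS}
Let $\CC_{2e} \subset \CF$ be the image of $v^\perp$, where $v \in M^\vee$ is primitive and $v \cdot v = -2e/11$. This prime divisor depends only on $e$ \cite[Prop.~4.1]{DM}. It lies in the support of $y_e$, and equals the support if $e$ is squarefree.

Let $\p = \p(\wedge^3 V_{10}^\vee)$ and $\CM_{\mathrm{DV}} = \p /\!/ \SL(V_{10})$. The period map from $\CM_{\mathrm{DV}}$ to the Baily-Borel compactification of $\CF$ is birational \cite[Thm.~1.8]{OG}. A prime divisor of the target is called \emph{HLS} if it is the image of an exceptional divisor of a resolution of this map. Since the target is normal, exactly one divisor of the resolution dominates it. So it is HLS if and only if no divisor of $\CM_{\mathrm{DV}}$ dominates it.

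\begin{proof}[Proof of Corollary~\ref{cor:HLS}]
Suppose that a divisor of $\CM_{\mathrm{DV}}$ dominates $\CC_{2e}$. Then so does a prime divisor of $\p$. A generic pencil meets the latter in general points, so $\NL(e) > 0$ by Lemma~\ref{lemma:positive}. For $e = 1,3,4,5,9$ this contradicts \eqref{gap}.

Since the discriminant is irreducible, the $640$ nodal members of a generic pencil all contribute the same element of $\frac12 \BZ$ to $\NL(15)$. But $\NL(15) = 11440$ is not divisible by $320$. Hence some $\sigma$ with $Y_\sigma$ smooth has its period in $\CC_{30}$. The derivative of $\Res(\Omega/\sigma^{10})$ in the direction $\alpha$ is $-10 \Res(\alpha \Omega/\sigma^{11})$, so by (F2) the local period map is a submersion at $\sigma$. Thus $\CC_{30}$ is dominated by an invariant prime divisor of $\p$ other than the discriminant. The image of this divisor in $\CM_{\mathrm{DV}}$ is a divisor dominating $\CC_{30}$.
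\end{proof}

\appendix
\section{The forms $\varphi_0$ and $\varphi_1$} \label{appendix}
We verify \eqref{explicit}. This is a finite calculation which involves no geometry. Replace the generator $E_3$ by
\[ Z = E_1^3 - \tfrac{8}{3} E_1 \Delta_{11} - \tfrac{22}{3} E_3. \]
It satisfies Fricke's classical equation for the modular curve $X_0(11)$,
\begin{equation} \label{fricke}
Z^2 = E_1^6 - 20 E_1^4 \Delta_{11} + 56 E_1^2 \Delta_{11}^2 - 44 \Delta_{11}^3.
\end{equation}
Indeed, both sides have weight $6$ and are equal to
\[ 1 - 8q - 4q^2 + 316 q^4 + 1008 q^5 + 3272 q^6 + O(q^7). \]
Substitute $E_3 = \frac{1}{22}(3E_1^3 - 8 E_1 \Delta_{11} - 3Z)$ in the definitions of $\varphi_0$ and $\varphi_1$, and eliminate $Z^2$ by \eqref{fricke}. The result is
\begin{equation} \label{PQ}
\varphi_0 = 5(P - QZ), \qquad -11^5 \varphi_1 = 5(P + QZ),
\end{equation}
where
\begin{align*}
P ={}& 80525 E_1^{11} - 1771518 E_1^9 \Delta_{11} + 10654330 E_1^7 \Delta_{11}^2 \\
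& - 25347630 E_1^5 \Delta_{11}^3 + 25882868 E_1^3 \Delta_{11}^4 - 9311676 E_1 \Delta_{11}^5, \\
Q ={}& 80526 E_1^8 - 966344 E_1^6 \Delta_{11} + 2712534 E_1^4 \Delta_{11}^2 \\
& - 2446136 E_1^2 \Delta_{11}^3 + 465850 \Delta_{11}^4.
\end{align*}

The involution $W$ is multiplicative. It fixes $\Delta_{11}$ by the transformation law of $\eta$. It fixes $E_1$ by Poisson summation, because $E_1$ is the theta series of $K$ and $K^\vee(11) \cong K$. By \eqref{fricke} we get $WZ = \pm Z$. With the plus sign $W$ would fix $E_3$, so this Eisenstein series would vanish at both cusps, which is impossible. Hence $WZ = -Z$, and \eqref{PQ} gives $W\varphi_0 = -11^5 \varphi_1$.

Finally, the coefficients of $q^n$ for $n \leq 11$ are as follows.
\begin{small}
\[
\begin{array}{r|rrr|rrr}
n & E_1 & \Delta_{11} & Z & Q & P & QZ \\ \hline
0 & 1 & 0 & 1 & 80526 & 80525 & 80526 \\
1 & 2 & 1 & -4 & 322072 & 32 & -32 \\
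2 & 0 & -2 & -10 & 2068006 & 25542 & -25542 \\
3 & 4 & -1 & -40 & 13234440 & 1479344 & -1479344 \\
4 & 2 & 2 & -52 & 64453526 & 26234526 & -26234526 \\
5 & 4 & 1 & -104 & 253446400 & 244554792 & -244554792 \\
6 & 0 & 2 & -100 & 823883274 & 1512899586 & -1512899586 \\
7 & 0 & -2 & -160 & 2282331928 & 7074161072 & -7074161072 \\
8 & 0 & 0 & -170 & 5641908792 & 26864094312 & -26864094312 \\
9 & 6 & -2 & -364 & 12642947160 & 87324106416 & -87324106416 \\
10 & 0 & -2 & -260 & 26344951030 & 250192153486 & -250192153486 \\
11 & 2 & 1 & -444 & 51056425528 & 649563320768 & -649573628032
\end{array}
\]
\end{small}
Adding the last two columns gives $P + QZ = 11^5 (1 - 64 q^{11}) + O(q^{12})$. By \eqref{PQ} this says $\varphi_1 = -5 + 320 q^{11} + O(q^{12})$. \qed

\end{document}
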